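# On the Robust Optimal Stopping Problem with Borel Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the zero-sum game between a stopper and a controller who chooses the drift and the volatility of a uniformly elliptic diffusion. We show that the game has a value for *every* bounded Borel reward $g(t,X_t)$, and that entrance times of compact sets are $\varepsilon$-optimal. No continuity is required of the reward, of its trajectories or of the coefficients. The value also exists when the reward depends, in addition, uniformly continuously on the past. The main step is a section theorem that serves a nondominated family of laws at once. We derive it from Martin's Borel determinacy theorem and show that it implies that theorem in turn. Its analogue for analytic sets is equivalent to analytic determinacy. The value can fail to exist if the volatility degenerates, or if the reward is an arbitrary Borel function of the past.

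**Keywords:** robust optimal stopping, controller-stopper game, volatility uncertainty, Snell envelope, section theorem, capacitability, Borel determinacy.

## 1 Introduction

We solve the continuous-time robust optimal stopping problem for rewards that are merely Borel in the time and the current state. Let $\mathcal P$ be the set of laws of a process $X$ whose drift and diffusion matrix are chosen by an adversary from convex compact sets $A(t,X_t)$. These sets are uniformly bounded, uniformly elliptic and Borel in $(t,x)$. Our main results, Theorems 5.1 and 5.2, give

$$\sup_{\tau\in\mathcal T}\ \inf_{P\in\mathcal P}E_P[Y_\tau]=\inf_{P\in\mathcal P}\ \sup_{\tau\in\mathcal T}E_P[Y_\tau].\tag{1.1}$$

Here $\mathcal T$ is the set of stopping times of the raw filtration of $X$. The reward is $Y_t=G(t,X_t,X_{\cdot\wedge t})$, where $G$ is bounded, Borel, and uniformly continuous in its last argument only. In particular $Y_t=g(t,X_t)$ is allowed for any bounded Borel $g$.

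Three obstacles arise.

First, the usual optimal time is useless. The set where the reward is close to the value is only Borel, and the process need not lie in it at its début. Under one law the section theorem repairs this, but the stopping time it provides depends on the law. We need one stopping time for all of $\mathcal P$.

Second, the natural set function
$$c(E):=\inf_{P\in\mathcal P}P\big((s,X_s)\in E\text{ for some }s\big)\tag{1.2}$$
is not continuous along increasing sequences (Remark 6.1). So Choquet's theorem does not apply to it.

Third, for Borel $g$ the map $P\mapsto\sup_\tau E_P[g(\tau,X_\tau)]$ is a priori only upper semianalytic. The standard selection theorems do not provide near-minimizers for such a map.

Our approach uses the compact space of lower semicontinuous excessive functions. Nearby points of this space can be glued along a finite cover of the state space (Proposition 4.2). We then play an auxiliary game of perfect information, in which one player gradually reveals a point and the other an excessive function. A winning strategy of the second player could be glued into one excessive majorant of the reward. A winning strategy of the first produces a compact set. Since the game is determined, we obtain the compact set that the stopper needs (Proposition 4.3). In particular,
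$$c(E)=\sup\{c(K):K\subset E\text{ compact}\}\tag{1.3}$$
for every Borel $E$. Theorem 6.1 shows that determinacy is inherent in (1.3), even for one-dimensional $G$-Brownian motion.

Our probability classes are Markovian, weakly closed and nondegenerate. Those of [BY, NZ] need not be, so our theorems do not contain theirs. On the other hand, we admit all of their bounded rewards, and we assume nothing about the value function. Some restriction is necessary: by Examples 6.1 and 6.2, (1.1) fails for Borel rewards if either the nondegeneracy or the continuity in the past is dropped.

**Relevant Literature.** For a single law, optimal stopping of irregular rewards is classical [DM, EK]. For $f$-expectations, which are dominated, it is treated in [GIOQ]. Maitra and Sudderth [MS] introduced the controller-stopper game and proved a general existence theorem for its value in discrete time.

In continuous time, drift control is studied in [KZ]. With volatility control, the value was obtained by Karatzas and Sudderth [KS] in dimension one and by Bayraktar and Huang [BH] in higher dimensions, both for continuous rewards. Bayraktar and Yao [BY], whose paper is our starting point, and Nutz and Zhang [NZ] treated path-dependent rewards under the one-sided uniform continuity condition of [ETZ]. Perninge [Pe1, Pe2] recently covered degenerate path-dependent equations, with a local one-sided condition of the same type. To our knowledge, (1.1) was not known for general Borel rewards in any nondominated diffusion model.

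Conditioning and pasting of sets of laws are used here as in [NvH]. Deriving regularity of sets from determinacy goes back to Mycielski and Świerczkowski [MSw]; see [Za] for capacities. Martin [Ma3] obtained the value of Blackwell games from an auxiliary game of perfect information. The game on excessive functions and the gluing argument are the new ingredients.

Section 2 fixes notation and Section 3 states the assumptions. Section 4 studies the upper Snell envelope, and Section 5 contains the main theorems. Section 6 treats controlled diffusions and the sharpness of the results. Proofs are collected in Section 7 and the Appendix.

## 2 Notation and Preliminaries

Let $\Omega=C([0,T];\mathbb R^d)$ carry the uniform norm, the canonical process $X$ and its raw filtration $(\mathcal F_s)$. Put $S=[0,T]\times\mathbb R^d$ and $Z_s=(s,X_s)$. A point $z\in S$ has coordinates $(t,x)$. We fix a totally bounded metric $\varrho$ inducing the topology of $S$, and the finite measure $m=e^{-|x|}dt\,dx$.

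Let $\mathcal T_t$ and $\mathcal T_t^+$ be the $[t,T]$-valued stopping times of $(\mathcal F_s)$ and $(\mathcal F_{s+})$, and let $\mathcal T=\mathcal T_0$. For a law $P$ on $\Omega$ and a universally measurable $g:S\to[0,1]$, set
$$N_t^P(g)=\sup_{\tau\in\mathcal T_t^+}E_P[g(Z_\tau)].$$

### 2.1 Concatenation

The path $\omega\otimes_s\omega'$ equals $\omega$ on $[0,s]$ and $\omega(s)+\omega'-\omega'(s)$ afterwards. Let $\sigma\in\mathcal T$, and let $Q$ be an $\mathcal F_\sigma$-measurable kernel such that $X_{\sigma(\omega)}=\omega(\sigma(\omega))$ holds $Q_\omega$-a.s. We write $P\otimes_\sigma Q$ for the law of $\omega\otimes_{\sigma(\omega)}\omega'$ under $P(d\omega)Q_\omega(d\omega')$. It agrees with $P$ on $\mathcal F_\sigma$. By Galmarino's test, every $\tau\in\mathcal T_0^+$ satisfies
$$E_{P\otimes_\sigma Q}[g(Z_\tau)\mid\mathcal F_\sigma](\omega)\le N^{Q_\omega}_{\sigma(\omega)}(g)\quad\text{a.s. on }\{\tau\ge\sigma\}\in\mathcal F_\sigma.\tag{2.1}$$

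### 2.2 Epi-convergence

Let $\mathcal L$ be the set of lower semicontinuous (l.s.c.) functions $S\to[0,1]$. It is compact under a metric $\mathbf d$ for which $h_n\to h$ means the following [RW, Chapter 7]:

- **(E1)** $\liminf h_n(z_n)\ge h(z)$ whenever $z_n\to z$;
- **(E2)** each $z$ has a *recovery sequence* $z_n\to z$ with $h_n(z_n)\to h(z)$.

An increasing sequence converges to its supremum. A decreasing sequence converges to the l.s.c. envelope of its infimum. Limits preserve the pointwise order.

### 2.3 Four classical theorems

**Selection** [BS, Proposition 7.33]. An l.s.c. function on a compact subset of a product of metric spaces has an l.s.c. partial minimum over the second variable, and a Borel minimizer.

**Mertens** [DM, Appendix I]. On a space satisfying the usual conditions, a bounded optional process $Y$ is dominated by a càdlàg martingale with mean $\sup_\tau E[Y_\tau]$.

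**Choquet** [DM, Chapter III]. Let $\Gamma$ be a random compact subset of a locally compact Polish space, and let $B$ be analytic. Then
$$P(\Gamma\cap B\ne\emptyset)=\sup_{K\subset B\text{ compact}}P(\Gamma\cap K\ne\emptyset)=\inf_{O\supset B\text{ open}}P(\Gamma\cap O\neq\emptyset).$$

**Martin** [Ma2], [Ke, Theorem 20.5]. Suppose two players alternately make infinitely many moves from a countable set, with perfect information. If the set of plays won by the first player is Borel, then one of them has a winning strategy. *Analytic determinacy* is the same assertion for analytic sets of plays. By a standard coding, both assertions are equivalent to their versions for binary moves.

## 3 Stability and Nondegeneracy of the Probability Class

**Standing assumptions on the probability class.** For each $z\in S$ we are given a nonempty set $\mathcal P(z)$ of laws under which $X\equiv x$ on $[0,t]$. We put $\mathcal P=\mathcal P(0,0)$.

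**(P0)** For compact $C\subset S$, the set $\{(z,P):z\in C,\ P\in\mathcal P(z)\}$ is compact, with the weak topology on laws.

**(P1)** Let $P\in\mathcal P(z)$ and $s\ge t$. For $P$-a.e. $\omega$, the conditional law $P^{s,\omega}$ of $X_{\cdot\vee s}$ given $\mathcal F_s$ belongs to $\mathcal P(s,\omega(s))$.

**(P2)** Let $P\in\mathcal P(z)$ and $\sigma\in\mathcal T_t$. If $Q$ is an $\mathcal F_\sigma$-measurable kernel with $Q_\omega\in\mathcal P(Z_\sigma(\omega))$, then $P\otimes_\sigma Q\in\mathcal P(z)$.

**(P3)** For compact $C\subset S$ and Borel $B\subset S$,
$$\sup_{z\in C,\,P\in\mathcal P(z)}E_P\int_t^T1_B(Z_s)\,ds\to0\quad\text{as }m(B)\to0.$$

**(P4)** Write $C_r(z)=(t+r^2,t+2r^2)\times B_r(x)$, where $r\le1$ and $t+2r^2\le T$. For each $\theta>0$ there is $q>0$ with the following property. If $\Gamma\subset C_r(z)$ is compact and $|\Gamma|\ge\theta|C_r(z)|$, then under every $P\in\mathcal P(z)$ the process $Z$ hits $\Gamma$ before $X$ leaves $B_r(x)$ with probability at least $q$.

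A *selector* is a Borel map $z\mapsto Q_z\in\mathcal P(z)$.

**Assumption on the reward process.**

**(Y)** $Y_s=G(Z_s,X_{\cdot\wedge s})$ for a bounded Borel function $G$ on $S\times\Omega$ such that
$$|G(z,\omega)-G(z,\omega')|\le\rho_0(\|\omega-\omega'\|)$$
for some modulus of continuity $\rho_0$.

**Remark 3.1.** Condition (P3) concerns occupation measures only. The laws in $\mathcal P(z)$ may well be mutually singular.

## 4 The Upper Snell Envelope

The *upper Snell envelope* of a universally measurable $g:S\to[0,1]$ is
$$Vg(z)=\inf_{P\in\mathcal P(z)}N_t^P(g)\ \ge\ g(z).$$
We call $v\in\mathcal L$ *excessive* if $Vv=v$. The set of excessive functions is denoted by $\mathcal E$.

**Lemma 4.1.** *Let $h\in\mathcal L$.*

1. *$Vh\in\mathcal L$, and some selector satisfies $N_t^{Q_z}(h)=Vh(z)$ for all $z$.*
2. *$N_t^P(Vh)=N_t^P(h)$ for $P\in\mathcal P(z)$. Hence $Vh\in\mathcal E$.*
3. *$\mathcal E$ is compact, and convergence in $\mathcal E$ implies convergence in $m$-measure.*

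For any $g:S\to[0,1]$, let $\mathcal E(g)=\{v\in\mathcal E:v\ge g\}$. This set contains $1$ and is stable under finite minima. The successive minima of a dense sequence in $\mathcal E(g)$ form a decreasing sequence in $\mathcal E(g)$. Its limit is the least element of the closure $\overline{\mathcal E(g)}$, and we denote it by $w_g$.

**Proposition 4.1.** *Let $g:S\to[0,1]$.*

1. *If $g$ is universally measurable and $\eta>0$, some selector satisfies $N_t^{Q_z}(g)\le g(z)\vee w_g(z)+\eta$ for all $z$.*
2. *If $g$ is Borel, then $Vg=g\vee w_g$. In particular $Vg$ is Borel.*
3. *If $g$ is Borel, $\varepsilon>0$ and $D=\{Vg\le g+\varepsilon\}$, then $V(g1_D)=Vg$.*

An *$r$-net* is a finite set $\Lambda\subset S$ such that the open $\varrho$-balls of radius $r$ around its points cover $S$.

**Proposition 4.2 (gluing).** *For every $r$-net $\Lambda$ and $\varepsilon>0$ there is $\delta=\delta(r,\Lambda,\varepsilon)>0$ with the following property. Let $w\in\mathcal E$, and let $v_z\in\mathcal E$ satisfy $\mathbf d(v_z,w)\le\delta$ for $z\in\Lambda$. Then some $v\in\mathcal E$ satisfies $\mathbf d(v,w)\le\varepsilon$ and*
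$$v(y)\ge\min\{v_z(y):z\in\Lambda,\ \varrho(y,z)\le2r\},\qquad y\in S.\tag{4.1}$$

The next result is the central one.

**Proposition 4.3 (reduction to compact sets).** *For Borel $f:S\to[0,1]$,*
$$w_f=\sup\big\{w_{f1_K}:K\subset\{f>0\}\text{ compact}\big\}\quad\text{everywhere on }S.$$
*Under analytic determinacy, this also holds for $f=1_E$ with $E$ analytic.*

## 5 Robust Optimal Stopping

Assume (P0)–(P4). After an affine change, a bounded reward takes values in $[0,1]$.

**Theorem 5.1.** *Let $g:S\to[0,1]$ be Borel. For every $z\in S$,*
$$\sup_{\tau\in\mathcal T_t}\ \inf_{P\in\mathcal P(z)}E_P[g(Z_\tau)]=\inf_{P\in\mathcal P(z)}\ \sup_{\tau\in\mathcal T_t}E_P[g(Z_\tau)]=Vg(z)=g(z)\vee w_g(z).$$
*Moreover, let $\varepsilon>0$ and $D=\{Vg\le g+\varepsilon\}$. There are compact sets $K_n\subset D$ and a Borel map $n:S\setminus D\to\mathbb N$ such that the stopping times*
$$\tau_z=t\quad(z\in D),\qquad\tau_z=\inf\{s\ge t:Z_s\in K_{n(z)}\}\wedge T\quad(z\notin D)$$
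*satisfy $E_P[g(Z_{\tau_z})]\ge Vg(z)-2\varepsilon$ for all $P\in\mathcal P(z)$.*

**Theorem 5.2.** *Identity (1.1) holds for every reward process satisfying (Y).*

**Corollary 5.1 (robust section theorem).** *Identity (1.3) holds for every Borel set $E\subset S$.*

**Remark 5.1.** (1) Exactly optimal stopping times need not exist, as $g(t,x)=(t/T)1_{\{t<T\}}$ shows.

(2) Identity (1.1) is preserved under limits in the seminorm $\sup_P\sup_\tau E_P|Y_\tau|$. By (P3), one may therefore add a running reward $\int_0^s k(Z_r)\,dr$ with $k$ bounded and Borel. In the setting of Proposition 6.1, truncation also gives (1.1) for Borel $g$ of polynomial growth.

## 6 Example: Controlled Diffusions with Measurable Coefficients

For $z\in S$, let $A(z)$ be a nonempty convex compact set of pairs $(b,a)$, where $b\in\mathbb R^d$ and $a$ is a symmetric matrix. Assume that for a constant $\kappa$,
$$|b|\le\kappa,\qquad\kappa^{-1}I\le a\le\kappa I.\tag{6.1}$$
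Assume also that $H(z,p,M)=\max_{(b,a)\in A(z)}\{b\cdot p+\frac12\operatorname{tr}(aM)\}$ is Borel in $z$.

Let $\mathcal P(z)$ consist of the laws under which $X\equiv x$ on $[0,t]$ and, after time $t$, $X$ is a semimartingale with drift $b_s\,ds$ and quadratic variation $a_s\,ds$, where $(b_s,a_s)\in A(Z_s)$ a.e. When $A$ is constant and $b=0$, this is the set of laws of a nondegenerate $G$-Brownian motion.

**Proposition 6.1.** *This class satisfies (P0)–(P4).*

In the rest of this section $d=T=1$, and $P_0$ is Wiener measure.

**Example 6.1 (degenerate volatility).** Take $A\equiv\{0\}\times[0,1]$. Let $g(t,x)=0$ if $|x|\in\{1,\frac12,\frac13,\dots\}$, or if $x=0$ and $t<1$. Let $g=1$ elsewhere.

Fix $P$. For irrational $\delta>0$, stop when $|X|=\delta$, or at time $1$ if this never happens. The reward is $1$ unless $0<\|X\|<\delta$. Letting $\delta\downarrow0$ shows that the right side of (1.1) equals $1$.

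Now fix $\tau$. Let $P_n$ be the law of Brownian motion stopped at the hitting time $\theta_n$ of $\pm1/n$. Then $E_{P_n}[g(Z_\tau)]\le P_0(0<\tau<\theta_n)\to0$. So the left side of (1.1) equals $0$.

**Example 6.2 (Borel dependence on the past).** Take $A\equiv\{0\}\times[1,3]$, and define $\langle X\rangle$ pathwise along dyadic partitions. Let $Y_s=1$ if $0<s<1$ and $\langle X\rangle_s=s$. Let $Y_1=1$ if $\langle X\rangle_{1/k}>1/k$ for all $k$. Let $Y=0$ otherwise.

Stop at $1/k$ if $\langle X\rangle_{1/k}=1/k$, and at $1$ otherwise. Under each $P\in\mathcal P$ the reward tends to $1$ a.s. as $k\to\infty$. If instead $\tau$ is fixed, let $P_n$ use $a=1$ up to time $1/n$ and $a=3$ afterwards. Then $E_{P_n}[Y_\tau]\le P_0(0<\tau\le1/n)\to0$. Again the two sides of (1.1) are $0$ and $1$.

Finally, we show that (1.3) encodes determinacy. Let $\mathcal C=\{-1,1\}^{\mathbb N}$. In the game associated with $W\subset\mathcal C\times\mathcal C$, Players I and II alternately choose $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$, and I wins if $(\alpha,\beta)\in W$.

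**Theorem 6.1.** *Let $A\equiv\{0\}\times[1,3]$. To each analytic $W$ corresponds an analytic $E_W\subset S$, which is Borel if $W$ is, such that:*

1. *if II has no winning strategy, then $c(E_W)\ge7/8$;*
2. *if I has no winning strategy, then $c(K)\le1/4$ for every compact $K\subset E_W$.*

*Consequently, (1.3) holds for all analytic sets if and only if analytic determinacy holds.*

**Remark 6.1.** (1) Analytic determinacy is equivalent to the existence of sharps for all reals [Ma1, Ha]. So Corollary 5.1 cannot be extended to analytic sets in ZFC, provided ZFC is consistent. The same reduction turns any proof of Corollary 5.1 into a proof of Borel determinacy.

(2) Let $W_n$ be the set of plays in which $\beta\equiv-1$, or $\beta_k=1$ for some $k\le n$. Player II wins each $W_n$, so $c(E_{W_n})\le1/4$ by Corollary 5.1. By (7.2), the sets $E_{W_n}$ increase to a set containing a whole time slice, for which $c=1$. Thus $c$ is not a Choquet capacity.

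## 7 Proofs

### 7.1 Proofs of the results in Section 4

**Proof of Lemma 4.1.**

**1)** By Lemma A.1, $(z,P)\mapsto N_t^P(h)$ is l.s.c. Apply (P0) and the selection theorem on each of a sequence of compact sets exhausting $S$.

**2)** By Lemma A.1, it suffices to show $E_P[Vh(Z_\tau)]\le N_t^P(h)$ for $\tau\in\mathcal T_t$ with finitely many values. For each value $s$, (P1) and Lemma A.1 give
$$Vh(Z_s(\omega))\le\sup_{\phi\in\Phi}E_{P^{s,\omega}}[J_s^\phi(h)]\quad\text{a.s.}$$
Since $\Phi$ is countable, an $\eta$-maximizer can be chosen $\mathcal F_s$-measurably. On $\{\tau=s\}$, apply this rule to the path $X_{\cdot\vee s}$. The result is a mixture of elements of $\mathcal T_t$ whose expected $h$-reward is at least $E_P[Vh(Z_\tau)]-\eta$.

**3a)** *Closedness.* Let $v_n\in\mathcal E$ converge to $v$. Take a recovery sequence $z_n\to z$, and laws $P_n\in\mathcal P(z_n)$ optimal for $v_n$. By (P0), a subsequence of $(P_n)$ converges to some $P\in\mathcal P(z)$. Lemma A.1 gives $N_t^P(v)\le\lim v_n(z_n)=v(z)$. So $v\in\mathcal E$.

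**3b)** *Convergence in measure.* By (E1), $(v-v_n)^+\to0$ pointwise. It remains to show that $m(B_n)\to0$ for $B_n=\{v_n>v+\varepsilon\}$.

Fix $z$ with $t<T$ and keep $z_n,P_n$ as above. Fix $\theta>0$, take $q$ from (P4), and put $\eta=\varepsilon q/2$. By lower semicontinuity and (E1), $z$ has a neighbourhood $U$ on which $v>v(z)-\eta$, and $v_n>v(z)-\eta$ for all large $n$. Let $r$ be so small that $[t_n,t_n+2r^2]\times\overline{B_r(x_n)}\subset U$ for large $n$.

Suppose that $|B_n\cap C_r(z_n)|>\theta|C_r(z_n)|$. Choose a compact $\Gamma\subset B_n\cap C_r(z_n)$ with $|\Gamma|\ge\theta|C_r(z_n)|$. Let $\tau$ be the first time at which $Z$ hits $\Gamma$, $X$ leaves $B_r(x_n)$, or time reaches $t_n+2r^2$. On $\Gamma$ we have $v_n>v(z)-\eta+\varepsilon$. Hence
$$v_n(z_n)\ge E_{P_n}[v_n(Z_\tau)]\ge v(z)-\eta+\varepsilon q=v(z)+\eta,$$
which is false for large $n$. Therefore $\limsup_n|B_n\cap C_r(z)|\le\theta|C_r(z)|$ for all small $r$.

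It follows that any weak-$*$ cluster point of $(1_{B_n})$ in $L^\infty(S)$ has averages over $C_r(z)$ tending to $0$ as $r\downarrow0$. By Lebesgue's differentiation theorem for parabolic cylinders, it vanishes a.e. So $m(B_n)\to0$. ∎

**Proof of Proposition 4.1.**

**1)** It suffices to construct the selector on a compact set $C$, with error $2\eta$. Write $w=w_g$, and take a decreasing sequence $v_n\in\mathcal E(g)$ converging to $w$. By Lemma 4.1(3) and (P3), after passing to a subsequence there are closed sets $G_n\subset\{v_n\le w+2^{-n}\eta\}$ with
$$E_P\int_t^T1_{S\setminus G_n}(Z_s)\,ds\le2^{-2n-1}\eta,\qquad z\in C,\ P\in\mathcal P(z).\tag{7.1}$$
Put $a_n=t+2^{-n}$ and
$$h^{t,k}(s,y)=w(s,y)\vee\max_{n\le k}\big(v_n(s,y)1_{\{s>a_n\}}\big),\qquad h^t=\sup_kh^{t,k}.$$
These functions are jointly l.s.c. in $(t,s,y)$.

*We first bound $Vh^t(z)$ for $z\in C$.* Let
$$\sigma_n=\inf\{s\ge a_{n+1}:Z_s\in G_n\}\wedge a_n\wedge T.$$
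Then $\sigma_k\le\dots\le\sigma_1$. Apply Lemma A.3, starting with $w$ and switching to $v_n$ at time $\sigma_n$ for $n=k,\dots,1$. The process $M$ of that lemma dominates $h^{t,k}(Z)$.

If $\sigma_n<T$ and $Z_{\sigma_n}\notin G_n$, then $Z$ avoids $G_n$ throughout $[a_{n+1},a_n]$. By (7.1), this has probability at most $2^{-n}\eta$. All the functions used dominate $w$, so the switch at $\sigma_n$ costs at most $2^{1-n}\eta$. Thus $Vh^{t,k}(z)\le w(z)+2\eta$. Letting $k\to\infty$ and using (P0) and Lemma A.1, we get $Vh^t(z)\le w(z)+2\eta$.

*We now select.* By Lemma A.1, $(z,P)\mapsto N_t^P(h^t)$ is l.s.c., so it has a Borel minimizer $Q_z$. We have $h^t\ge g$ at times after $t$, and $h^t(z)=w(z)$. Hence, $Q_z$-a.s.,
$$g(Z_s)\le h^t(Z_s)+(g(z)-w(z))^+\quad\text{for all }s\in[t,T].$$
This gives $N_t^{Q_z}(g)\le g(z)\vee w(z)+2\eta$.

**2)** Let $P\in\mathcal P(z)$, and let $h\in\mathcal L$ satisfy $h\ge g$. Then $Vh\in\mathcal E(g)$, so $N_t^P(h)\ge Vh(z)\ge w_g(z)$. Lemma A.2 gives $N_t^P(g)\ge w_g(z)$. Thus $Vg\ge g\vee w_g$, and part 1 gives equality.

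**3)** For $P$ and $h$ as in part 2, Lemma 4.1(2) gives $N_t^P(Vg)\le N_t^P(Vh)=N_t^P(h)$. By Lemma A.2, $N_t^P(Vg)\le N_t^P(g)$.

Let $\tau$ be $\eta$-optimal for $N_t^P(g)$. Then $E_P[(Vg-g)(Z_\tau)]\le\eta$, so $P(Z_\tau\notin D)\le\eta/\varepsilon$. Therefore $N_t^P(g1_D)\ge N_t^P(g)-\eta-\eta/\varepsilon$. Let $\eta\downarrow0$ and take the infimum over $P$. ∎

**Proof of Proposition 4.2.** The right side of (4.1) defines some $h\in\mathcal L$, and we take $v=Vh$. Since $\mathcal E$ is compact, it suffices to prove the following sequential statement:

*If $v^n_z\to w$ in $\mathcal E$ for each $z\in\Lambda$, then the corresponding functions $h^n$ satisfy $Vh^n\to w$.*

Property (E1) is clear, because $Vh^n\ge\min_zv^n_z$. For (E2), fix $y\in S$ and $z_0\in\Lambda$ with $\varrho(y,z_0)<r$. Take $y_n\to y$ with $v^n_{z_0}(y_n)\to w(y)$. We must show that $\limsup Vh^n(y_n)\le w(y)$.

Fix $\eta>0$. By (P0) there is $\lambda>0$ such that the event
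$$\Omega_0=\{\varrho(Z_s,Z_{s'})\le r\text{ whenever }|s-s'|\le2\lambda\}$$
has probability at least $1-\eta$ under all laws in $\bigcup_n\mathcal P(y_n)$. Fix an integer $J\ge T/\lambda$. By Lemma 4.1(3), there are closed sets $G_n$ with $m(S\setminus G_n)\to0$ on which
$$\max_{z\in\Lambda}v^n_z-\min_{z\in\Lambda}v^n_z\le\eta/J.$$
Take $n$ so large that $\varrho(y_n,z_0)<r$ and, by (P3), the expected time spent outside $G_n$ is at most $\eta\lambda$ under every law in $\mathcal P(y_n)$.

Let $\sigma_0$ be the time coordinate of $y_n$, and put
$$\sigma_{j+1}=\inf\{s\ge\sigma_j+\lambda:Z_s\in G_n\}\wedge T.$$
Then $\sigma_J=T$. For $j\ge1$, let $z_j$ be the first point of $\Lambda$ with $\varrho(Z_{\sigma_j},z_j)<r$. Apply Lemma A.3 with $v^n_{z_j}$ on $(\sigma_j,\sigma_{j+1}]$. Every switch before $T$ takes place in $G_n$, so the total cost is at most $\eta$.

If some gap $\sigma_{j+1}-\sigma_j$ exceeds $2\lambda$, then $Z$ spends at least time $\lambda$ outside $G_n$. This has probability at most $\eta$. On the rest of $\Omega_0$ we have $\varrho(Z_s,z_j)\le2r$ for $s\in[\sigma_j,\sigma_{j+1}]$, and hence $h^n(Z)\le M$. Lemmas A.1 and A.3 now give $Vh^n(y_n)\le v^n_{z_0}(y_n)+3\eta$. ∎

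**Proof of Proposition 4.3.** The main point is the following claim.

*If $w\in\mathcal E\setminus\overline{\mathcal E(f)}$, then $w\notin\overline{\mathcal E(f1_K)}$ for some compact $K\subset\{f>0\}$.*

**1)** *The auxiliary game.* Choose $\varepsilon_0>0$ with $\mathbf d(w,\mathcal E(f))>\varepsilon_0$. For $k\ge1$ put $r_k=2^{-k}$, choose an $r_k$-net $\Lambda_k$, and set
$$\varepsilon_k=\tfrac12\min\{\varepsilon_{k-1},\ \delta(r_k,\Lambda_k,\varepsilon_{k-1})\}.$$
Then choose finite sets $\mathcal N_k\subset\mathcal E$ that are $\varepsilon_{k+1}/2$-dense in $\mathcal E$.

Put $w_0=w$. In round $k\ge1$, Player I chooses $z_k\in\Lambda_k$. Player II then chooses $w_k\in\mathcal N_k$ with $\mathbf d(w_k,w_{k-1})\le\varepsilon_k$; such a move always exists. The $w_k$ converge to some $w_\infty\in\mathcal E$, and $\mathbf d(w_k,w_j)\le\varepsilon_k$ for $k\le j\le\infty$. Player I wins if
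$$\varrho(z_k,z_{k+1})\le3r_k\ \text{ for all }k,\qquad z_\infty:=\lim z_k\in S,\qquad w_\infty(z_\infty)<f(z_\infty).$$
The limit $z_\infty$ is taken in the completion of $(S,\varrho)$, in which $S$ is $\sigma$-compact.

The space of plays is compact, and $w_\infty$ is continuous on it. The first winning condition defines a closed set, on which $z_\infty$ is continuous. By (E1), $(v,z)\mapsto v(z)$ is l.s.c. So I's winning set is Borel if $f$ is Borel, and analytic if $f$ is the indicator of an analytic set. In both cases of the proposition, the game is determined.

**2)** *Player II has no winning strategy.* Suppose II has one. Let $w_p$ be its response to the finite sequence $p=(z_1,\dots,z_k)$, with $w_\emptyset=w$.

Fix $n$. By backward induction we construct $v^n_p\in\mathcal E$ for $|p|\le n$, with $\mathbf d(v^n_p,w_p)\le\varepsilon_{|p|}$. If $|p|=n$, take $v^n_p=w_p$. If $|p|=k-1$ and $z\in\Lambda_k$, then
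$$\mathbf d(v^n_{pz},w_p)\le\mathbf d(v^n_{pz},w_{pz})+\mathbf d(w_{pz},w_p)\le2\varepsilon_k\le\delta(r_k,\Lambda_k,\varepsilon_{k-1}).$$
So Proposition 4.2, applied to $(v^n_{pz})_{z\in\Lambda_k}$, provides $v^n_p$.

Iterating (4.1), we find for each $y\in S$ a sequence $p=(z_1,\dots,z_n)$ such that
$$\varrho(y,z_k)\le2r_k\ \ (k\le n),\qquad v^n_\emptyset(y)\ge w_p(y).$$
Along a subsequence, $v^n_\emptyset$ converges to some $v\in\mathcal E$ with $\mathbf d(v,w)\le\varepsilon_0$.

Fix $y\in S$ and a recovery sequence $y_n\to y$. Let $p^n$ be the sequence just found for $y_n$. The nets are finite, so along a further subsequence each coordinate of $p^n$ is eventually constant. The limit $(z_k)$ satisfies $\varrho(y,z_k)\le2r_k$ for all $k$. Hence $\varrho(z_k,z_{k+1})\le3r_k$ and $z_\infty=y$.

Player II wins against $(z_k)$, so the resulting limit satisfies $w_\infty(y)\ge f(y)$. Once the first $k$ coordinates of $p^n$ have settled, $\mathbf d(w_{p^n},w_\infty)\le2\varepsilon_k$. Thus $w_{p^n}\to w_\infty$, and (E1) gives
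$$v(y)=\lim v^n_\emptyset(y_n)\ge\liminf w_{p^n}(y_n)\ge w_\infty(y)\ge f(y).$$
So $v\in\mathcal E(f)$, which contradicts the choice of $\varepsilon_0$.

**3)** *The compact set.* By determinacy, Player I has a winning strategy. The plays consistent with it form a compact set. Their image $K$ under $z_\infty$ is a compact subset of $\{f>0\}$.

Let $v\in\mathcal E$ satisfy $\mathbf d(v,w)\le\varepsilon_1/2$. Player II may legally choose each $w_k$ within $\varepsilon_{k+1}/2$ of $v$, and then $w_\infty=v$. Since I wins, $v<f$ at some point of $K$. So a neighbourhood of $w$ misses $\mathcal E(f1_K)$, and the claim is proved.

**4)** *Conclusion.* Clearly $w_{f1_K}\le w_f$. Fix $z$ and put $\gamma=\sup_Kw_{f1_K}(z)$. The sets
$$\overline{\mathcal E(f1_K)}\cap\{v:v(z)\le\gamma\}$$
are nonempty and compact, and they decrease as $K$ increases. So they have a common point $w$. By the claim, $w\in\overline{\mathcal E(f)}$. Hence $w_f(z)\le w(z)\le\gamma$. ∎

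### 7.2 Proofs of the results in Section 5

**Proof of Theorem 5.1.** Put $f=g1_D$, which is Borel by Proposition 4.1(2). A supremum of l.s.c. functions on $S$ equals the supremum of a countable subfamily. So Proposition 4.3 yields compact sets $K_n\subset D$ with $w_f=\sup_nw_{g1_{K_n}}$.

Let $z\notin D$. Then $f(z)=0$, so Proposition 4.1 gives $w_f(z)=Vf(z)=Vg(z)$. Let $n(z)$ be the first $n$ with $w_{g1_{K_n}}(z)>Vg(z)-\varepsilon$. This is a Borel function of $z$. Write $K=K_{n(z)}$ and $\sigma=\tau_z$. Since $Vg=g$ at time $T$, we always have $Z_\sigma\in D$.

Take $P\in\mathcal P(z)$ and $\eta>0$. Let $Q$ be the selector of Proposition 4.1(1) for $g$. By (P2), $\widehat P=P\otimes_\sigma Q_{Z_\sigma}$ belongs to $\mathcal P(z)$. For any $\tau\in\mathcal T_t^+$, the reward $(g1_K)(Z_\tau)$ vanishes on $\{\tau<\sigma\}$. So (2.1) gives
$$Vg(z)-\varepsilon\le V(g1_K)(z)\le N_t^{\widehat P}(g1_K)\le E_P[Vg(Z_\sigma)]+\eta\le E_P[g(Z_\sigma)]+\varepsilon+\eta.$$
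Letting $\eta\downarrow0$ proves the assertion about $\tau_z$. For $z\in D$ that assertion is immediate.

Thus the $\sup\inf$ is at least $Vg(z)$. It is at most the $\inf\sup$, which in turn is at most $Vg(z)$. ∎

**Proof of Theorem 5.2.** We may assume $0\le G\le1$. Fix $\varepsilon>0$.

**1)** *Reduction to finite memory.* Let $t_j=jT/n$, and let $\pi:\mathbb R^d\to\mathbb R^d$ be Borel with finite range. Put $e_j=(\pi(X_{t_0}),\dots,\pi(X_{t_j}))$. For a possible value $e$ of $e_j$, let $\omega^e$ be its linear interpolation, frozen after $t_j$. Define $Y'_s=G(Z_s,\omega^{e_j})$, where $j$ is the largest index with $t_j\le s$.

By (P0), some compact set of paths has probability at least $1-\varepsilon$ under every $P\in\mathcal P$. By (Y), we can choose $n$ and $\pi$ so that $|Y-Y'|\le\varepsilon$ on this set. Replacing $Y$ by $Y'$ changes each side of (1.1) by at most $2\varepsilon$. So it suffices to treat $Y'$.

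**2)** *Backward induction.* For a value $e$ of $e_n$, put $U_e(x)=G((T,x),\omega^e)$. For a value $e$ of $e_j$ with $j<n$, put
$$g_e(s,x)=1_{\{t_j\le s<t_{j+1}\}}G((s,x),\omega^e)+1_{\{s=t_{j+1}\}}U_{(e,\pi(x))}(x),\qquad U_e=Vg_e(t_j,\cdot).$$
All these functions are Borel by Proposition 4.1(2). For $\tau\in\mathcal T$, let
$$R_j=Y'_\tau1_{\{\tau<t_j\}}+U_{e_j}(X_{t_j})1_{\{\tau\ge t_j\}}.$$
Then $R_0$ is a constant independent of $\tau$, and $R_n=Y'_\tau$. Moreover,
$$R_{j+1}-R_j=1_{\{\tau\ge t_j\}}\big(g_{e_j}(Z_{\tau\wedge t_{j+1}})-Vg_{e_j}(Z_{t_j})\big).$$

Fix $\eta>0$. At each $t_j$, let the controller paste the $\eta$-optimal selector for $g_{e_j}$ from Proposition 4.1. By (2.1), the resulting law satisfies $E[Y'_\tau]\le R_0+n\eta$ for all $\tau$.

For the stopper, let $\theta_j$ be the $\eta$-optimal time of Theorem 5.1 for the reward $g_{e_j}$ and the initial point $Z_{t_j}$. Let $\tau=\theta_j$ for the first $j$ with $\theta_j<t_{j+1}$, and let $\tau=T$ if there is none. The function $g_{e_j}$ vanishes after $t_{j+1}$, so $g_{e_j}(Z_{\theta_j\wedge t_{j+1}})\ge g_{e_j}(Z_{\theta_j})$. By (P1), $E_P[Y'_\tau]\ge R_0-n\eta$ for all $P\in\mathcal P$.

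Hence both sides of (1.1) for $Y'$ equal $R_0$. ∎

**Proof of Corollary 5.1.** Let $z=(0,0)$. Choquet's theorem, applied to the range of $Z$ under each single law, shows that $c(E)=V1_E(z)$ for every analytic $E$. If $z\in E$, take $K=\{z\}$. Otherwise, Propositions 4.1 and 4.3 give
$$c(E)\le w_{1_E}(z)=\sup_Kw_{1_K}(z)\le\sup_Kc(K).$$
The first inequality uses only Proposition 4.1(1). So under analytic determinacy the same proof applies to analytic $E$. ∎

### 7.3 Proofs of the results in Section 6

**Proof of Proposition 6.1.** We use three results of Krylov on Itô processes whose coefficients satisfy (6.1).

- **(a)** Equations with Borel coefficients satisfying (6.1) have weak solutions [Kr1, Theorem 2.6.1].
- **(b)** $E\int_t^T|f(Z_s)|\,ds\le C\|f\|_{L^{d+1}(S)}$, where $C=C(d,\kappa,T)$ [Kr1, Theorem 2.3.4].
- **(c)** Start from $z$, and let $\Gamma\subset C_1(z)$ satisfy $|\Gamma|\ge\theta|C_1(z)|$. The expected time spent in $\Gamma$ before $X$ leaves $B_1(x)$ has a positive lower bound depending only on $d,\kappa,\theta$. This is the Krylov–Safonov estimate [KrS], in the form given in [Kr2, Section 3].

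Applying (a) to a Borel selection of $A$ shows that $\mathcal P(z)\ne\emptyset$. The bounds (6.1) give tightness when $z$ stays in a compact set. Together with (b), this yields (P3). Parabolic scaling with $r\le1$ preserves (6.1), so (c) yields (P4).

Next, a law with $X\equiv x$ on $[0,t]$ belongs to $\mathcal P(z)$ if and only if
$$\varphi(X_s)-\int_t^sH\big(Z_r,D\varphi(X_r),D^2\varphi(X_r)\big)\,dr,\qquad s\in[t,T],$$
is a supermartingale for every $\varphi\in C_c^\infty(\mathbb R^d)$. Necessity is Itô's formula. For sufficiency, localized polynomials of degree at most two, taken with both signs, show that $X$ is a semimartingale with absolutely continuous characteristics. They also give $b_s\cdot p+\frac12\operatorname{tr}(a_sM)\le H(Z_s,p,M)$ a.e., simultaneously for all $p,M$. Convexity then gives $(b_s,a_s)\in A(Z_s)$.

Countably many $\varphi$ suffice in this criterion. It is therefore preserved by conditioning and pasting, exactly as for martingale problems [SV, Theorems 1.2.10 and 6.1.2]. This proves (P1) and (P2).

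Finally, let $P_n\in\mathcal P(z_n)$ with $z_n\to z$ and $P_n\to P$. Estimate (b) passes to $P$. The integrand above is a bounded Borel function of $Z_r$ with compact support. Approximate it in $L^{d+1}$ by continuous functions with compact support. By (b), the error is small uniformly under all the $P_n$ and $P$. So the supermartingale inequalities, tested against nonnegative bounded continuous functions of the past, pass to the limit. Hence $P\in\mathcal P(z)$, which proves (P0). ∎

**Proof of Theorem 6.1.** *We encode the moves of Player I in the time coordinate and those of Player II in the space coordinate.*

**1)** *Construction.* Let $\delta_k=4^{-k}/8$, so that $\sum_{k\ge1}2^k\delta_k=1/8$. Put $\ell_0=1$. Given $\ell_{k-1}$, take $f_k$ from Lemma A.4 with $\ell=\ell_{k-1}/4$ and $\delta=\delta_k$. Then choose $\ell_k\le\ell_{k-1}/12$ so small that, under every $P\in\mathcal P$, the oscillation of $f_k(X)$ on any given interval of length $\ell_k$ exceeds $1$ with probability at most $\delta_k$.

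Let $I_\emptyset=[0,1]$. If $p\in\{-1,1\}^{k-1}$ and $I_p=[s,s+\ell_{k-1}]$, let its two children be the closed intervals of length $\ell_k$ starting at $s+\ell_{k-1}/3$ and at $s+2\ell_{k-1}/3$. The interval of length $\ell_{k-1}/4$ just before a child is called its *approach*. All approaches have disjoint interiors.

For $\alpha\in\mathcal C$, let $t(\alpha)$ be the point of $\bigcap_kI_{\alpha|k}$. The map $\alpha\mapsto t(\alpha)$ is a homeomorphism onto its image. The set $F=\{x:|f_k(x)|\ge1\text{ for all }k\}$ is closed, and $\beta(x)=(\operatorname{sign}f_k(x))_k$ is continuous on it. Define
$$E_W=\{(t(\alpha),x):\alpha\in\mathcal C,\text{ and either }x\notin F\text{ or }(\alpha,\beta(x))\in W\}.\tag{7.2}$$
This set is analytic, and it is Borel if $W$ is.

Let $\Omega_*$ be the event that $f_k(X)$ oscillates by at most $1$ on $I_p$, for all $k$ and all $p$ of length $k$. Then $P(\Omega_*)\ge7/8$ for every $P\in\mathcal P$.

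**2)** *Proof of assertion 1.* Suppose that a path in $\Omega_*$ avoids $E_W$. Then for all $\alpha$ we have $X_{t(\alpha)}\in F$ and $(\alpha,\beta(X_{t(\alpha)}))\notin W$. By the oscillation bound, the $k$th coordinate of $\beta(X_{t(\alpha)})$ depends only on $\alpha|k$. So this path defines a winning strategy for II. If II has none, every path in $\Omega_*$ hits $E_W$, and $c(E_W)\ge7/8$.

**3)** *Proof of assertion 2.* Let $K\subset E_W$ be compact. The set
$$W_K=\{(\alpha,\beta(x)):(t(\alpha),x)\in K,\ x\in F\}$$
is a compact subset of $W$. If I has no winning strategy for $W$, then I has none for $W_K$. Closed games are determined, so II has a strategy $\varsigma$ all of whose plays avoid $W_K$.

On the approach of each $I_p$, use the coefficient of Lemma A.4 for the sign $\varsigma(p)$. Use $a=2$ at all other times. By (a), the corresponding equation has a weak solution, with law $P\in\mathcal P$.

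With probability at least $7/8$, we have $\varsigma(p)f_{|p|}(X)\ge2$ at the left endpoint of $I_p$ for every $p\neq\emptyset$. On the intersection of this event with $\Omega_*$, every $\alpha$ satisfies $X_{t(\alpha)}\in F$ and $\beta(X_{t(\alpha)})=(\varsigma(\alpha|k))_k$. Such a path avoids $K$. Hence $c(K)\le1/4$.

**4)** By assertions 1 and 2, identity (1.3) for $E_W$ implies that $W$ is determined. The converse implication was noted in the proof of Corollary 5.1. ∎

## Appendix: Technical Lemmata

A *rule* $\phi$ consists of times $s_1<\dots<s_k=T$ in $T\mathbb Q\cap[0,T]$ and weights $\phi_i=\psi_i\prod_{j<i}(1-\psi_j)$. Here $\psi_k=1$. Each other $\psi_i$ is the truncation to $[0,1]$ of a rational polynomial in finitely many $X_s$ with $s\in T\mathbb Q\cap[0,s_i]$. The set $\Phi$ of rules is countable. Put
$$J_t^\phi(h)=\sum_i\phi_i\,h(Z_{s_i\vee t}).$$
Each rule is a mixture of stopping times. Indeed, $J_t^\phi(h)=\int_0^1h(Z_{\tau_u})\,du$, where $\tau_u=t\vee\min\{s_i:\phi_1+\dots+\phi_i>u\}\in\mathcal T_t$.

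**Lemma A.1.** *Let $h\in\mathcal L$, and let $P$ be a law on $\Omega$.*

1. *$N_t^P(h)=\sup_{\phi\in\Phi}E_P[J_t^\phi(h)]$. This also equals the supremum of $E_P[h(Z_\tau)]$ over $\tau\in\mathcal T_t$ with finitely many values.*
2. *If $t_n\to t$, $P_n\to P$, and $h_n\in\mathcal L$ satisfy (E1), then $N_t^P(h)\le\liminf N_{t_n}^{P_n}(h_n)$.*

**Proof.** 1) Given $\tau\in\mathcal T_t^+$, let $\tau_n$ be the first multiple of $2^{-n}T$ strictly above $\tau$, capped at $T$. Then $\tau_n\in\mathcal T_t$, and Fatou's lemma gives $E_P[h(Z_\tau)]\le\liminf E_P[h(Z_{\tau_n})]$. Approximating each $1_{\{\tau_n=s_i\}}$ in $L^1(P)$ by a function $\psi_i$ as above shows that $E_P[h(Z_{\tau_n})]\le\sup_\phi E_P[J_t^\phi(h)]$. The mixture representation gives the remaining inequalities.

2) The weights are continuous and nonnegative. So Skorokhod's representation, (E1) and Fatou's lemma give $E_P[J_t^\phi(h)]\le\liminf E_{P_n}[J_{t_n}^\phi(h_n)]$ for each $\phi$. Now use part 1. ∎

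**Lemma A.2.** *For Borel $g:S\to[0,1]$ and any law $P$,*
$$N_t^P(g)=\inf\{N_t^P(h):h\in\mathcal L,\ h\ge g\}.$$

**Proof.** We work on $[t,T]$ in the usual augmentation, whose stopping times are a.s. equal to elements of $\mathcal T_t^+$. Mertens' theorem gives a càdlàg martingale $M\ge g(Z)$ with mean $N_t^P(g)$.

The process $g(Z)$ is predictable. So for every predictable time $\sigma>t$,
$$M_{\sigma-}=E[M_\sigma\mid\mathcal F_{\sigma-}]\ge g(Z_\sigma).$$
By the predictable section theorem, $M_-\ge g(Z)$ up to evanescence, where $M_{t-}:=M_t$.

Consequently the random compact set
$$\Gamma=\{(Z_s,y):t\le s\le T,\ M_s\wedge M_{s-}\wedge1\le y\le1\}$$
a.s. misses $B=\{(z,y)\in S\times[0,1]:y<g(z)\}$. By Choquet's theorem, for each $\eta>0$ some open $O\supset B$ in $S\times[0,1]$ satisfies $P(\Gamma\cap O\ne\emptyset)\le\eta$.

Put $h(z)=\sup\{y:(z,y)\in O\}$, with $\sup\emptyset=0$. Then $h\in\mathcal L$ and $h\ge g$. On $\{\Gamma\cap O=\emptyset\}$ we have $h(Z)\le M$. Optional sampling gives $N_t^P(h)\le N_t^P(g)+\eta$. ∎

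**Lemma A.3 (switching).** *Let $t=\sigma_0\le\dots\le\sigma_J=T$ belong to $\mathcal T_t$. Let $v_0\in\mathcal E$. For $1\le j<J$, let $v_j$ be an $\mathcal F_{\sigma_j}$-measurable random element of $\mathcal E$ with finitely many values. Put $M_t=v_0(z)$, and $M_s=v_j(Z_s)$ for $s\in(\sigma_j,\sigma_{j+1}]$. Then some $P\in\mathcal P(z)$ satisfies*
$$E_P[M_\tau]\le v_0(z)+\sum_{j=1}^{J-1}E_P\big[1_{\{\sigma_j<T\}}(v_j-v_{j-1})^+(Z_{\sigma_j})\big],\qquad\tau\in\mathcal T_t.$$

We call the $j$th summand the *cost* of the switch at $\sigma_j$.

**Proof.** Start with a law optimal for $v_0$. At each $\sigma_j$, paste the optimal selector for $v_j$ from Lemma 4.1(1). The final law $P$ lies in $\mathcal P(z)$ by (P2). We have
$$M_\tau-v_0(z)=\sum_{j=0}^{J-1}1_{\{\tau>\sigma_j\}}\big(v_j(Z_{\tau\wedge\sigma_{j+1}})-v_j(Z_{\sigma_j})\big)+\sum_{j=1}^{J-1}1_{\{\tau>\sigma_j\}}(v_j-v_{j-1})(Z_{\sigma_j}).$$
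The $j$th term of the first sum is $\mathcal F_{\sigma_{j+1}}$-measurable, so later pastings do not change its expectation. By (2.1), that expectation is nonpositive. ∎

**Lemma A.4 (steering).** *For $\ell,\delta>0$ there are a Lipschitz function $f:\mathbb R\to\mathbb R$ and Borel functions $a_{\pm1}:[0,\ell]\times\mathbb R\to[1,3]$, uniformly Lipschitz in $x$, with the following property. For each sign $\iota$ and each initial point, the solution of $dX=\sqrt{a_\iota(s,X)}\,dB$ satisfies $P(\iota f(X_\ell)\ge2)\ge1-\delta$.*

**Proof.** By scaling, take $\ell=1$. For large $n$ and $L$, put $s_j=1-L^{-2j}$ and $\lambda_j=L^{j+1/2}$. Let $a_\iota=2-\iota\cos(\lambda_jx)$ on $[s_j,s_{j+1})$ for $0\le j<n$, and let $a_\iota=2$ on $[s_n,1]$.

On the $j$th interval, $\lambda_jX$ modulo $2\pi$ is the diffusion on the circle with generator $\frac12(2-\iota\cos y)\partial_y^2$, run for time $L-1/L$. This diffusion is uniformly ergodic, with invariant density proportional to $(2-\iota\cos y)^{-1}$. Under that density the mean of $\cos y$ is $\iota\gamma$, where $\gamma=2-\sqrt3$.

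Put $\xi_j=\cos(\lambda_jX_{s_{j+1}})$. Then $E[\xi_j\mid\mathcal F_{s_j}]\to\iota\gamma$ uniformly as $L\to\infty$. Also
$$E|\xi_j-\cos(\lambda_jX_1)|^2\le3\lambda_j^2(1-s_{j+1})=3/L.$$
Orthogonality of martingale differences now gives
$$\Big\|\frac1n\sum_{j<n}\cos(\lambda_jX_1)-\iota\gamma\Big\|_{L^2}\le n^{-1/2}+o(1)\quad\text{as }L\to\infty,$$
uniformly in the initial point. Take $f(x)=\frac3{\gamma n}\sum_{j<n}\cos(\lambda_jx)$ and apply Chebyshev's inequality. ∎

## References

[BH] E. Bayraktar and Y.-J. Huang, On the multidimensional controller-and-stopper games, *SIAM J. Control Optim.* 51 (2013).

[BS] D. P. Bertsekas and S. E. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.

[BY] E. Bayraktar and S. Yao, On the robust optimal stopping problem, *SIAM J. Control Optim.* 52 (2014); arXiv:1301.0091.

[DM] C. Dellacherie and P.-A. Meyer, *Probabilities and Potential*, A and B, North-Holland, 1978 and 1982.

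[EK] N. El Karoui, Les aspects probabilistes du contrôle stochastique, *Lecture Notes in Math.* 876, Springer, 1981.

[ETZ] I. Ekren, N. Touzi and J. Zhang, Optimal stopping under nonlinear expectation, *Stochastic Process. Appl.* 124 (2014).

[GIOQ] M. Grigorova, P. Imkeller, Y. Ouknine and M.-C. Quenez, Optimal stopping with $f$-expectations: the irregular case, *Stochastic Process. Appl.* 130 (2020).

[Ha] L. Harrington, Analytic determinacy and $0^\#$, *J. Symbolic Logic* 43 (1978).

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Kr1] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.

[Kr2] N. V. Krylov, Some $L_p$-estimates for elliptic and parabolic operators with measurable coefficients, *Discrete Contin. Dyn. Syst. Ser. B* 17 (2012); arXiv:1201.4573.

[KrS] N. V. Krylov and M. V. Safonov, An estimate of the probability that a diffusion process hits a set of positive measure, *Soviet Math. Dokl.* 20 (1979).

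[KS] I. Karatzas and W. D. Sudderth, The controller-and-stopper game for a linear diffusion, *Ann. Probab.* 29 (2001).

[KZ] I. Karatzas and I.-M. Zamfirescu, Martingale approach to stochastic differential games of control and stopping, *Ann. Probab.* 36 (2008).

[Ma1] D. A. Martin, Measurable cardinals and analytic games, *Fund. Math.* 66 (1970).

[Ma2] D. A. Martin, Borel determinacy, *Ann. of Math.* 102 (1975).

[Ma3] D. A. Martin, The determinacy of Blackwell games, *J. Symbolic Logic* 63 (1998).

[MS] A. Maitra and W. D. Sudderth, The gambler and the stopper, in *Statistics, Probability and Game Theory*, IMS Lecture Notes 30, 1996.

[MSw] J. Mycielski and S. Świerczkowski, On the Lebesgue measurability and the axiom of determinateness, *Fund. Math.* 54 (1964).

[NvH] M. Nutz and R. van Handel, Constructing sublinear expectations on path space, *Stochastic Process. Appl.* 123 (2013).

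[NZ] M. Nutz and J. Zhang, Optimal stopping under adverse nonlinear expectation and related games, *Ann. Appl. Probab.* 25 (2015).

[Pe1] M. Perninge, A nonlinear Snell envelope representation for path-dependent controller-stopper games, arXiv:2606.10494.

[Pe2] M. Perninge, Feedback stopping rules in path-dependent controller-stopper games, arXiv:2607.22882.

[RW] R. T. Rockafellar and R. J.-B. Wets, *Variational Analysis*, Springer, 1998.

[SV] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[Za] J. Zapletal, Potential theory and forcing, arXiv:math/0502394.
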